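# Proof of statistics-controlled reentrant topology in a Su-Schrieffer-Heeger ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that hard-core bosons on the staggered Su-Schrieffer-Heeger (SSH) ladder undergo a reentrant topological transition that spinless fermions do not. We prove that this happens in the thermodynamic limit. For leg hoppings $t_1=1$, $t_2\ll1$ and rung hopping $t_p$, we show that the bosons are gapped outside a strip $t_p=1-\frac{16}{3\pi^2}t_2+O(t_2^2)$, topological on one side and trivial on the other. The slope is exact and corrects the earlier estimate $4/\pi^2$. Two further results need no small parameter. Throughout the trivial phase of the fermions, the bosons are also trivial and have at least as large a gap. On the undimerized line, where the fermions are gapless for $t_p\le2$, the bosonic Berry phase is zero for every $t_p>0$ and every ring size.

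---

***Introduction.–*** Hard-core bosons and spinless fermions have the same spectrum on an open chain with nearest-neighbor hopping. They therefore share the topological transition of the SSH model [1]. A second leg lets particles move around each other, and exchange statistics can then change the phase diagram.

The ladder with opposite dimerization on its two legs has been studied for both fermions [2] and bosons [3]. Its Heisenberg analogue has a critical line that starts where the ladder reduces to a uniform snake-shaped chain [4,5]. Recently, Parida *et al.* [6] compared the two statistics directly. For fermions, two topological phases meet along a gapless line. For hard-core bosons, they found a trivial rung-Mott insulator (RMI) between the two. Their evidence consists of numerics, a Hartree-Fock estimate of the phase boundary, and bosonization of the undimerized ladder [7].

In this work we prove the reentrance and obtain the exact initial slope of the boundary. Gap stability theorems such as that of Ref. [8] do not suffice for this. They require an interaction much weaker than the free gap, whereas here the interaction closes that gap and reopens it. We use a multiscale fermionic expansion, a method previously applied to the XYZ chain [9] and to the phase boundary of the Haldane-Hubbard model [10]. We then use positivity arguments to compare the two statistics away from the perturbative regime.

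***Model and Approach.–*** Consider a ring of $L\ge4$ rungs, with $L$ even and legs $a$ and $b$. Number the sites $n=1,\dots,2L$ along the snake $b_1,a_1,a_2,b_2,b_3,a_3,\dots$. The bosonic model of Ref. [6] is then

$$
H=-\sum_{j=1}^{L}\left(t_p\,\sigma^+_{2j-1}\sigma^-_{2j}+t_1\,\sigma^+_{2j}\sigma^-_{2j+1}+t_2\,\sigma^+_{2j-1}\sigma^-_{2j+2}+\text{H.c.}\right). \tag{1}
$$

Here $\sigma_n^+$ creates a hard-core boson and all hoppings are nonnegative. A twist is imposed by $\sigma^-_{n+2L}=e^{i\theta}\sigma^-_n$. Half filling means $N=L$ particles.

We denote by $\Delta$ the difference between the two lowest eigenvalues at $\theta=0$, counted with multiplicity and over all $N$. A lower bound on $\Delta$ thus controls both charged and neutral excitations.

If the half-filled ground state $\psi(\theta)$ is unique for every $\theta$, it has a Berry phase

$$
\gamma=i\int_0^{2\pi}d\theta\,\langle\psi|\partial_\theta\psi\rangle \pmod{2\pi}.
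$$

Antiunitary particle-hole symmetry restricts $\gamma$ to $0$ or $\pi$ [11]. It is therefore constant along any path of couplings on which uniqueness persists.

Exchanging the legs swaps $t_1$ and $t_2$. As noted in Ref. [6], this identifies the phases at

$$
(t_1,t_2,t_p)=(1,t_2,t_p)\quad\text{and}\quad(1,1/t_2,t_p/t_2). \tag{2}
$$

***Quantum phases.–*** When only one hopping is nonzero, the ground state is a product of dimers. Rung dimers give $\gamma=0$. Dimers on the $t_1$ or $t_2$ bonds give $\gamma=\pi$, since exactly one of them carries the twist. We call the corresponding phases RMI, BO$_1$ and BO$_{-1}$, the last two being the topological bond-ordered phases. A point belongs to one of these phases if a path of couplings joins it to that dimer limit, with $\Delta$ bounded below uniformly for large $L$.

For fermions the bands are $\pm|t_p+t_1e^{-ik}+t_2e^{ik}|$. They are trivial, with gap $t_p-t_1-t_2$, when $t_p>t_1+t_2$. For $t_p<t_1+t_2$ they are topological, except on the gapless line $t_1=t_2$. Our main result concerns the bosons.

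**Theorem 1.** *There are constants $\epsilon,A>0$ with the following property. Let $t_1=1$, $0\le t_2\le\epsilon$ and $0\le t_p\le2$, and suppose that*

$$
m=t_p-1+\frac{16}{3\pi^2}\,t_2 \tag{3}
$$

*satisfies $|m|>At_2^2$. Then for all $L\ge1/|m|$ the ground state is half filled and $\Delta\ge|m|/4$. For $m>0$ the system is in the RMI phase, with $\gamma=0$. For $m<0$ it is in the BO$_1$ phase, with $\gamma=\pi$.*

We may assume $\epsilon\le\min\{1/4,1/(4A)\}$. Theorem 1 and Eq. (2) locate both phase boundaries:

$$
\begin{aligned}
t_p&=1-\frac{16}{3\pi^2}t_2+O(t_2^2), && t_2\to0,\\
t_p&=t_2-\frac{16}{3\pi^2}+O(1/t_2), && t_2\to\infty .
\end{aligned} \tag{4}
$$

***Particle Statistics.–*** The first line of Eq. (4) leans in the opposite direction to the fermionic line $t_p=1+t_2$. This forces reentrance.

**Corollary.** *Fix $t_1=1$ and $t_p=1-\eta$, with $0<\eta<\epsilon/4$. In the thermodynamic limit the bosons are gapped and in the phase*

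$$
\text{BO}_1\ \text{ for } 0\le t_2\le\eta,\qquad
\text{RMI}\ \text{ for } 4\eta\le t_2\le\epsilon,\qquad
\text{BO}_{-1}\ \text{ for } t_2\ge1/\epsilon .
$$

*The fermions are trivial nowhere on this cut.*

*Proof.* We have $0.54<16/(3\pi^2)<0.55$, and $At_2^2\le t_2/4$ for $t_2\le\epsilon$. In the first interval $m<-0.45\eta$, and in the second $m>0.29t_2$. Equation (2) maps the third to points with $m<-1/2$. Theorem 1 applies in each case. For the fermions, $t_p<1+t_2$ throughout. ∎

Changing fermions into bosons can thus turn a topological insulator into a trivial one. It can never do the reverse in this ladder.

**Theorem 2.** *If $t_p>t_1+t_2$, then for every $L$ the bosonic ground state is half filled and*

$$
\Delta\ge t_p-t_1-t_2 .
$$

*In particular, the entire trivial region of the fermions lies in the bosonic RMI phase.*

The bound is the fermionic gap, and it is attained at $t_2=0$ as $L\to\infty$. It is proved in the End Matter. The last statement follows by scaling $t_1$ and $t_2$ to zero.

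***Understanding the gap-closing lines.–*** We now derive Eq. (3). A Jordan-Wigner transformation along the snake gives a Hamiltonian $H_d(\varphi)$ for fermions $d_n$. In the $N$-particle sector their twist is $\varphi=\theta+\pi(N-1)$.

The $t_1$ and $t_p$ terms become ordinary hoppings $T_{xy}=d_x^\dagger d_y+\text{H.c.}$ Label the four sites spanned by a $t_2$ bond as $0,1,2,3$. That bond becomes $-t_2(O+O^\dagger)$, where

$$
O=d_0^\dagger(1-2n_1)(1-2n_2)d_3 .
$$

In a number-conserving Gaussian state with $g_{xy}=\langle d_x^\dagger d_y\rangle$, Wick's theorem gives

$$
\langle O\rangle=4\det\begin{pmatrix}g_{03}&g_{01}&g_{02}\\ g_{13}&g_{11}-\frac12&g_{12}\\ g_{23}&g_{21}&g_{22}-\frac12\end{pmatrix}. \tag{5}
$$

We Wick order $O$ with respect to the infinite uniform chain at half filling. There $g_{xy}=\frac12,\frac1\pi,0,-\frac1{3\pi}$ at distances $0,1,2,3$. The coefficient of $d_x^\dagger d_y$ in the quadratic part is $\partial\langle O\rangle/\partial g_{xy}$. Evaluating the cofactors in Eq. (5), the quadratic part of $O+O^\dagger$ is

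$$
\frac4{\pi^2}\left(T_{01}+T_{23}+\frac53T_{12}-T_{03}\right). \tag{6}
$$

Hence, up to a constant, $H_d=H_0+V$ exactly. Here $V$ is a sum of Wick-ordered quartic and sextic plaquette terms with coefficients $O(t_2)$. The quadratic part $H_0$ is the fermionic ladder with hoppings

$$
\tilde t_p=t_p+\frac{8t_2}{\pi^2},\qquad \tilde t_1=1+\frac{20t_2}{3\pi^2},\qquad \tilde t_2=-\frac{4t_2}{\pi^2}. \tag{7}
$$

Its mass $\tilde t_p-\tilde t_1-\tilde t_2$ is the quantity $m$ of Eq. (3).

The estimate $t_p=1-4t_2/\pi^2$ of Ref. [6] keeps only the last term of Eq. (6), although the other three are of the same order. At $t_2=0.3$ that estimate gives $0.878$, while the linear part of Eq. (4) gives $0.838$. The numerical transition reported in Ref. [6] is near $0.83$. This comparison is only illustrative, since we do not claim that $\epsilon\ge0.3$.

The main technical step is to control $V$ even when $t_2$ greatly exceeds $|m|$. The following is proved in the End Matter.

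**Proposition.** *Under the hypotheses of Theorem 1, and for every $\varphi$, $H_d(\varphi)$ has a unique ground state in Fock space and a gap of at least $|m|/4$.*

***Quantification of the topological phases.–*** We first deduce Theorem 1 from the Proposition.

If $m<0$, lower $t_p$ to zero and then lower $t_2$ to zero. The hypotheses hold along this path, which ends at the $t_1$ dimers. If $m>0$, raise $t_p$ to $2$ and then lower $t_2$ to zero. The hypotheses again hold, and the resulting free chain stays gapped as $t_1\to0$. By continuity, the ground state of $H_d(\varphi)$ has $N=L$ in both cases, and $\gamma$ takes its dimer value.

It remains to bound $\Delta$. At $\theta=0$, the bosonic states with even $N$ are eigenstates of $H_d(\pi)$, so the Proposition applies to them directly. Those with odd $N$ lie at least $|m|/4$ above the ground energy of $H_d(0)$. That energy is the half-filled bosonic ground energy at $\theta=\pi$. It is no lower than the one at $\theta=0$, as one sees by replacing amplitudes with their absolute values. Thus $\Delta\ge|m|/4$, here and along the paths above, which proves Theorem 1.

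We next turn to the undimerized line. For $0<t_p<2t_1$ the half-filled fermionic ground state is degenerate at some twist. This never happens for bosons.

**Theorem 3.** *Let $t_1=t_2$ and $t_p>0$. For every $L$ and every $\theta$, the bosonic ground state is unique and half filled, and $\gamma=0$.*

*Proof.* We use Lieb's spin reflection positivity [12], reflecting one leg onto the other. Write a state as a matrix $W_{SS'}$, where $S$ is the set of particles on leg $a$ and $S'$ is the set of holes on leg $b$. Let $H_a(\theta)$ be the Hamiltonian of one leg, with annihilation operators $a_j$. Holes see the opposite twist, so $H$ acts as

$$
W\mapsto H_a(\theta)W+WH_a(\theta)-t_p\sum_j\left(a_j^\dagger Wa_j+a_jWa_j^\dagger\right). \tag{8}
$$

Expanding in $t_p$ expresses $\mathcal T=e^{-H}$ as a positive superposition of maps $W\mapsto MWM^\dagger$. Each $M$ is a product of operators $a_j$ and $a_j^\dagger$, separated by factors $e^{-\tau H_a}$.

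Suppose that $\langle u|\mathcal T(|v\rangle\langle v|)|u\rangle=0$. Letting the insertion times coincide gives $\langle u|e^{-H_a}Q|v\rangle=0$ for every product $Q$ of the $a_j$ and $a_j^\dagger$. These products span all matrices, so $u=0$ or $v=0$. Thus $\mathcal T$ maps nonzero positive semidefinite matrices to positive definite ones.

The top eigenspace of $\mathcal T$ is spanned by Hermitian matrices. Split one of them into positive and negative parts, $W=W_+-W_-$. Replacing it by $W_++W_-$ preserves its norm and raises $\mathrm{Tr}[W\mathcal T(W)]$ by $4\,\mathrm{Tr}[W_+\mathcal T(W_-)]$. One part must therefore vanish, so $W$ is definite. Two definite matrices cannot be orthogonal, which gives uniqueness.

Since $\mathrm{Tr}\,W\neq0$, the ground state overlaps the identity matrix, which is a half-filled state. Finally, the normalized positive matrix $W(\theta)$ is smooth and periodic. Its Berry connection is proportional to $\mathrm{Tr}(W\partial_\theta W)=\frac12\partial_\theta\mathrm{Tr}\,W^2=0$. ∎

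Uniqueness for all $\theta$ survives small changes of the couplings at fixed $L$. Hence on every ring, and for every $0<t_p<t_1=1$, $\gamma$ equals $\pi$ near $t_2=0$, equals $0$ near $t_2=1$, and equals $\pi$ at large $t_2$. Unlike the intervals in the Corollary, this middle interval is not shown to have a width independent of $L$.

***Outlook.–*** We have proved that exchange statistics produces a reentrant topological transition in the infinite SSH ladder. We have also found the leading behavior of both phase boundaries at strong dimerization, and shown that the bosonic trivial phase strictly contains the fermionic one.

We have not evaluated $\epsilon$ and $A$, or described the interior of the strip $|m|\le At_2^2$. We have also not proved a size-independent gap on the line $t_1=t_2=1$ for $0<t_p\le2$. Such a gap is expected, but should be exponentially small at weak rung coupling [7]. Establishing it is the main step needed to extend the Corollary to all $0<t_p<1$.

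---

## END MATTER

### Multiscale expansion for $t_2\ll1$

Here we prove the Proposition. The case $t_2=0$ is free, so let $0<t_2\le1/4$. Then $|m|\le2$. Put $\kappa=|m|/4$, and take an inverse temperature $\beta\ge1/|m|$. The letter $K$ denotes constants independent of $t_2,t_p,L,\beta$ and $\varphi$.

**1. Free spectrum.** At momentum $k=\pi+p$, with $|p|\le\pi$, the Bloch matrix $h$ of $H_0$ has zero diagonal and off-diagonal entries $-q$ and $-\bar q$, where

$$
q=m+u_+(1-\cos p)+iu_-\sin p,\qquad u_\pm=\tilde t_1\pm\tilde t_2 .
$$

Since $u_-\ge u_+\ge1$, the energy $E=|q|$ obeys $E^2\ge m^2+2u_+\tilde t_p(1-\cos p)$. Either $\tilde t_p\ge1/2$ or $|m|\ge1/2$. Therefore

$$
E\ge|m|,\qquad E^2\ge m^2/2+p^2/K,\qquad |\partial_pq|\le K. \tag{9}
$$

**2. One integration step.** We place Grassmann fields on a time grid. Their covariance $C$ is the exact propagator $(\partial_\tau+h)^{-1}$ sampled on that grid, normal ordered at equal times. Integrals below include sums over sites and field types, and are Riemann sums in time. Time distances are measured on the circle of length $\beta$.

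A covariance has *determinant bound* $\delta$ if

$$
\left|\det\left[\langle e_a,e_b'\rangle\,C(X_a,Y_b)\right]_{a,b\le n}\right|\le\delta^{2n}
$$

for all $n$, all space-time points and all unit vectors $e_a,e_b'$. By Laplace expansion, these bounds add when covariances are added. The full propagator of any Hermitian $h$ has $\delta=2$ [8,13]. This bound dominates the Dyson series, so the Grassmann integrals converge to the thermal correlation functions as the grid is refined.

The *decay constant* $\alpha$ of a covariance is the largest row or column integral of $|C(X,Y)|e^{\kappa|\tau_X-\tau_Y|}$. For an even polynomial $F=\sum_n\int F_n\Psi(X_1)\cdots\Psi(X_n)$ with antisymmetric kernels, define

$$
|F_n|=\sup_{X_1}\int dX_2\cdots dX_n\,|F_n(X)|\,e^{\kappa\,\mathrm{diam}X},\qquad \|F\|_\lambda=\sum_{n\ge2}\lambda^n|F_n| .
$$

Here $\mathrm{diam}\,X$ is the diameter in time, and constant terms are dropped. Note that $\|F\|_\lambda/\lambda^2$ is nondecreasing in $\lambda$.

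Let $\mu_C*$ denote Gaussian convolution, and write $-\log(\mu_C*e^{-F})=\mu_C*F+R$. Then

$$
\|\mu_C*F\|_\lambda\le\|F\|_{\lambda+\delta},\qquad \|R\|_\lambda\le\alpha\delta^{-2}\|F\|^2_{\lambda+3\delta}, \tag{10}
$$

where the second bound requires $\alpha\delta^{-2}\|F\|_{\lambda+3\delta}\le1$.

These are weighted forms of standard estimates [13,14]. The first holds because each field is either external or contracted. For the second we use the tree formula [14], which writes the $r$th cumulant as a sum over trees on $r$ vertices. Each tree line carries a factor $C$. The remaining fields are convolved with covariance $\langle e_a,e_b\rangle C$ between vertices $a$ and $b$, averaged over unit vectors with a probability measure.

There are $(r-2)!/\prod_a(\ell_a-1)!$ trees with degrees $\ell_a$, where $\sum_a\ell_a=2r-2$. The diameter of a tree is at most the sum of its vertex diameters and line lengths. The order-$r$ term of $R$ therefore has norm at most

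$$
\frac{\alpha^{r-1}}{r(r-1)}\sum_{\{\ell_a\}}\prod_{a=1}^r\sum_n|F_n|\,\ell_a\binom n{\ell_a}(\lambda+\delta)^{n-\ell_a}
\le\frac{(\alpha\delta^{-2})^{r-1}}{r(r-1)}\|F\|_{\lambda+3\delta}^r .
$$

Here we inserted $1=\delta^{-2(r-1)}\prod_a\delta^{\ell_a}$ and used $\ell\le2^\ell$. Summing over $r\ge2$ gives Eq. (10).

**3. Scales.** In Matsubara frequency,

$$
\hat C(\omega,k)=\int_0^\infty ds\,(i\omega+h)\,e^{-s(\omega^2+E^2)} .
$$

Let $J\ge1$ be the smallest integer with $2^{-J}\le|m|$, so that $2^J\le4/|m|$. For $1\le j<J$, define $C_j$ by restricting the integral to $4^{j-1}\le s\le4^j$. Define $C_J$ by $s\ge4^{J-1}$, and set $C_0=C-\sum_{j\ge1}C_j$.

We claim that every sum $C_j+\dots+C_l$ has determinant bound $\delta_j$, and that $C_j$ has decay constant $\alpha_j$, with

$$
\delta_j=K_0\,2^{-j/2},\qquad \alpha_j\le K2^j \tag{11}
$$

for a fixed constant $K_0$.

For $j\ge1$, Gram's inequality bounds $\delta^2$ by $(\beta L)^{-1}\sum_{\omega,k}\|\hat C_j+\dots+\hat C_l\|$. By Eq. (9) and $\beta,L\ge1/|m|$, this is at most

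$$
K\int_{4^{j-1}}^\infty ds\,s^{-1/2}\left(s^{-1/2}+|m|\right)^2e^{-sm^2/4}\le K2^{-j}.
$$

The case $j=0$ follows by subtracting such a sum from $C$.

For the decay constant, the integrand at fixed $s$ on the infinite time axis is

$$
(h+\tau/2s)\,(4\pi s)^{-1/2}\,e^{-\tau^2/4s-sE^2}.
$$

Let $f(p)$ be either $e^{-sE^2}$ or $s^{1/2}qe^{-sE^2}$. Then $|f|+s^{-1/2}|f'|\le Ke^{-sE^2/2}$. The $L^2$ norm of the right side is at most $K\min(1,s^{-1/4})e^{-sm^2/4}$. By Carlson's inequality, the Fourier coefficients of $f$ satisfy

$$
\sum_x|\hat f(x)|\le K\left(\|f\|_2+\|f\|_2^{1/2}\|f'\|_2^{1/2}\right)\le Ke^{-sm^2/4}.
$$

Also $\kappa|\tau|\le\tau^2/8s+sm^2/8$. The weighted space-time integral at fixed $s$ is thus at most $Ks^{-1/2}e^{-sm^2/8}$, and integrating over $s$ gives Eq. (11). Finite $L$ and $\beta$ are obtained by summing images with phases, which cannot increase the bound. A sufficiently fine time grid changes it by at most a factor of two.

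**4. First-order terms.** Put $\lambda_n=16\delta_n$ and $C_{<n}=\sum_{j<n}C_j$. We claim that, for $0\le n\le J$,

$$
\lambda_n^{-2}\,\|\mu_{C_{<n}}*V\|_{\lambda_n}\le K\left(t_22^{-3n/4}+t_2^2\right). \tag{12}
$$

This is where the exact coefficients in Eq. (7) are needed. By construction, $V=\mu_{-C_*}*V_{4,6}$. Here $C_*$ is the equal-time covariance of the uniform chain, and $V_{4,6}$ has only quartic and sextic terms. Hence $\mu_{C_{<n}}*V=\mu_{D_n}*V_{4,6}$, where $D_n=C_{<n}-C_*$ is evaluated at equal times within one plaquette.

The uniform chain has $q_*=1-e^{-ip}$, and $|q-q_*|\le|m|+Kt_2|p|$. The equal-time symbols of $C$ and $C_*$ differ by at most

$$
\left|\tanh(\beta E/2)\frac qE-\frac{q_*}{|q_*|}\right|\le K\left(\frac{|m|}{|m|+|p|}+t_2\right).
$$

The average of this over the momentum grid is at most $K(|m|^{3/4}+t_2)$. Since $q_*/|q_*|$ has bounded variation, replacing its momentum sums by integrals costs $K/L\le K|m|$.

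By Eq. (11), the entries of $C-C_{<n}$ are at most $\delta_n^2$. Using $|m|\le4\cdot2^{-n}$, we obtain $|D_n|\le K(2^{-3n/4}+t_2)$. The quadratic coefficients of $\mu_{D_n}*V_{4,6}$ are $O(t_2|D_n|)$, and the higher ones are $O(t_2)$. As $\lambda_n^2\le K2^{-n}$, Eq. (12) follows.

**5. Iteration.** Set $V^{(0)}=V$ and

$$
V^{(j+1)}=-\log\left(\mu_{C_j}*e^{-V^{(j)}}\right)=\mu_{C_j}*V^{(j)}+R_j .
$$

Then

$$
V^{(n)}=\mu_{C_{<n}}*V+\sum_{j<n}\mu_{C_{j+1}+\dots+C_{n-1}}*R_j . \tag{13}
$$

Let $v_n=\lambda_n^{-2}\|V^{(n)}\|_{\lambda_n}$. If $256\alpha_jv_j\le1$, Eq. (10) gives $\|R_j\|_{13\delta_j}\le2^{16}\alpha_j\delta_j^2v_j^2$. The $j$th summand in Eq. (13) obeys the same bound at $\lambda=12\delta_j$. For $n>j$ we have $\lambda_n\le16\delta_j/\sqrt2<12\delta_j$. Consequently there is a constant $K_1\ge1$ such that

$$
v_n\le K_1\Big(t_22^{-3n/4}+t_2^2+\sum_{j<n}2^jv_j^2\Big),\qquad n\le J, \tag{14}
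$$

provided that $K_12^jv_j\le1$ for all $j<n$.

Choose $B=2K_1+7K_1^3$ and $A=8B^2$. We show by induction that

$$
v_n\le K_1t_22^{-3n/4}+Bt_2^2. \tag{15}
$$

If this holds for all $j<n$, then $|m|>At_2^2$ gives

$$
\sum_{j<n}2^jv_j^2\le7K_1^2t_2^2+\frac{8B^2t_2^4}{|m|}\le(7K_1^2+1)\,t_2^2 .
$$

Substitution in Eq. (14) yields Eq. (15). In turn, Eq. (15) gives

$$
K_12^nv_n\le K_1^2t_2\left(\frac4{|m|}\right)^{1/4}+\frac{4K_1Bt_2^2}{|m|}\le K_1^2t_2^{1/2}+\frac14 .
$$

This is below one if $\epsilon\le1/(4K_1^4)$. Every step is therefore justified, including the last one, $n=J$. Each kernel of the full effective interaction $V^{(J+1)}$ has weighted norm bounded uniformly in $\beta$ and in the grid.

**6. The gap.** We pass from decay in imaginary time to a gap, following the idea of Ref. [8]. Apart from the free two-point term, the connected Green functions are the kernels of $V^{(J+1)}$ with $C$ attached to each leg. Equation (9) gives $|C|\le e^{-|m||\tau|}$. Every connected function is thus bounded by a $\beta$-independent constant times $e^{-\kappa\,\mathrm{diam}X}$.

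At fixed $L$, every operator $Q$ is a polynomial in the fields. Expanding moments in connected functions gives

$$
\left|\langle Q^\dagger(\tau)Q\rangle_\beta-|\langle Q\rangle_\beta|^2\right|\le K_Q\,e^{-\kappa\tau},\qquad 0<\tau\le\beta/2,
$$

with $K_Q$ independent of $\beta$ and $\tau$.

Take $Q=|\psi_1\rangle\langle\psi_0|$, where $\psi_0$ is a ground state and $\psi_1$ is any eigenstate orthogonal to it. As $\beta\to\infty$, the left side tends to $e^{-\tau(E_1-E_0)}$ divided by the ground-state degeneracy. Letting $\tau\to\infty$ gives $E_1-E_0\ge\kappa$. This proves both uniqueness and the gap. ∎

### Comparison with the fermionic gap

Here we prove Theorem 2. Put $\Delta_F=t_p-t_1-t_2>0$. The case $t_1=t_2=0$ is immediate, so assume $t_1+t_2>0$.

**1. Charged excitations.** A bond with hopping $t$ in Eq. (1) equals $-\frac t2(\sigma^x\sigma^x+\sigma^y\sigma^y)$. We use the Ginibre inequalities for the spin-1/2 XY model with nonnegative couplings [15]. They state that the thermal expectation of any product of $\sigma^y$'s is nondecreasing in each $yy$ coupling and nonincreasing in each $xx$ coupling.

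Apply this to $P=\prod_n\sigma^y_n$. Delete the $yy$ couplings on the legs, and then send the $xx$ couplings on the rungs to infinity. Neither step increases $\langle P\rangle$. In the limit, each rung is a single spin with Pauli matrices $S_j^z=\sigma^x_{2j-1}=\sigma^x_{2j}$ and $S_j^x=\sigma^y_{2j-1}\sigma^y_{2j}$. Up to a constant, the Hamiltonian becomes

$$
H_I=-\frac12\sum_j\left[(t_1+t_2)S_j^zS_{j+1}^z+t_pS_j^x\right],\qquad P=\prod_jS_j^x .
$$

The thermal probability of $P=-1$ is therefore no larger for $H$ than for $H_I$. Taking $\beta\to\infty$, the excitation energy of the $P=-1$ sector of $H$ is at least that of $H_I$.

The Ising chain $H_I$ has dispersion $e(k)=|t_p-(t_1+t_2)e^{ik}|$ [16]. Its lowest even energy is $-\frac12\sum e(k)$, summed over antiperiodic momenta. Its lowest odd energy is $e(0)-\frac12\sum e(k)$, summed over periodic momenta. In terms of the Fourier coefficients $\hat e$, the difference is

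$$
e(0)-L\sum_{l\ \mathrm{odd}}\hat e(lL).
$$

Now $e(k)\propto\sqrt{1-\rho\cos k}$ with $0<\rho<1$, and the binomial series shows that $\hat e(n)\le0$ for $n\ne0$. The difference is thus at least $e(0)=\Delta_F$.

The operator $P$ commutes with $H$ and maps $N$ to $2L-N$. Every eigenstate with $N\ne L$ therefore has a nonzero projection onto $P=-1$, and has excitation energy at least $\Delta_F$. So the ground state $\psi_0$ is half filled. By the Perron-Frobenius theorem it is unique, with positive amplitudes.

**2. Neutral excitations.** We exclude lower neutral levels by a Lee-Yang argument. Zero-free polynomials have been used in a related way to bound field-induced gaps [17].

Represent a state by the polynomial $\sum_S\psi(S)\prod_{n\in S}z_n$. Call it *stable* if it has no zeros with all $\mathrm{Im}\,z_n>0$. We use two facts:

- A linear map on such polynomials sends stable ones to stable ones or zero if its image of $\prod_n(z_n+w_n)$ is stable in $(z,w)$ [18].
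- A quadratic form with nonnegative coefficients is stable if it has exactly one positive eigenvalue [19].

For the gate $\exp[a(\sigma_1^+\sigma_2^-+\text{H.c.})]$ with $a\ge0$, that image is

$$
z_1z_2+w_1w_2+\cosh a\,(z_1w_2+z_2w_1)+\sinh a\,(z_1w_1+z_2w_2),
$$

multiplied by the factors $z_n+w_n$ of the other sites. The Hessian of this form has eigenvalues $1\pm e^{a}$ and $-1\pm e^{-a}$, so the gate preserves stability. By the Trotter formula and Hurwitz's theorem, so does $e^{-\tau H}$.

Suppose that $\Delta<\Delta_F$. The first excited level, with projector $\Pi$, then lies entirely at $N=L$. Evolve the stable state $\phi_w=\prod_n(z_n+w_n)$, where all $\mathrm{Im}\,w_n>0$ and $c(w)=\langle\psi_0|\phi_w\rangle\ne0$. With $\zeta=e^{-\tau\Delta}\to0$,

$$
c(w)^{-1}e^{-\tau(H-E_0)}\phi_w=f+\zeta g_w+o(\zeta). \tag{16}
$$

Here $f$ represents $\psi_0$ and $g_w=\Pi\phi_w/c(w)$. Both are homogeneous of degree $L$.

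Let $x$ be a real zero of $f$ with $\partial_nf(x)\ne0$. Fix all variables except $z_n$ at their values in $x$. The root of Eq. (16) is then

$$
z_n=x_n-\zeta\,g_w(x)/\partial_nf(x)+o(\zeta).
$$

By stability and Hurwitz's theorem it cannot lie in the upper half plane, so $\mathrm{Im}\,g_w(x)/\partial_nf(x)\ge0$. The same holds at $-x$, where this ratio has the opposite sign. Hence $\mathrm{Im}\,g_w(x)=0$.

Let $r$ be the polynomial formed from the imaginary parts of the coefficients of $g_w$. The polynomial $r\,\partial_nf-f\,\partial_nr$ does not depend on $z_n$, and it vanishes at every such $x$. It therefore vanishes identically, for every $n$. So $r$ is a multiple of $f$, and orthogonality to $\psi_0$ forces $r=0$.

The coefficients of $g_w$ are thus real and holomorphic in $w$, so $g_w$ equals a fixed vector $g$ on an open set of $w$. The corresponding states $\phi_w$ span the Hilbert space, which gives $\Pi=|g\rangle\langle\psi_0|$. Since $\langle\psi_0|g\rangle=0$, this means $\Pi=\Pi^2=0$, a contradiction. Therefore $\Delta\ge\Delta_F$. ∎

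---

### References

[1] W. P. Su, J. R. Schrieffer, and A. J. Heeger, Phys. Rev. Lett. **42**, 1698 (1979).

[2] K. Padavić, S. S. Hegde, W. DeGottardi, and S. Vishveshwara, Phys. Rev. B **98**, 024205 (2018).

[3] A. Padhan, S. Mondal, S. Vishveshwara, and T. Mishra, Phys. Rev. B **109**, 085120 (2024).

[4] M. A. Martín-Delgado, R. Shankar, and G. Sierra, Phys. Rev. Lett. **77**, 3443 (1996).

[5] V. N. Kotov, J. Oitmaa, and W. Zheng, arXiv:cond-mat/9812330.

[6] R. Parida, B. Paul, S. Vishveshwara, D. Sen, and T. Mishra, *Statistics-controlled topological phases in a Su-Schrieffer-Heeger ladder*, arXiv:2610.23366.

[7] F. Crépin, N. Laflorencie, G. Roux, and P. Simon, Phys. Rev. B **84**, 054517 (2011).

[8] W. De Roeck and M. Salmhofer, Commun. Math. Phys. **365**, 773 (2019), arXiv:1712.00977.

[9] G. Benfatto and V. Mastropietro, Rev. Math. Phys. **13**, 1323 (2001).

[10] A. Giuliani, I. Jauslin, V. Mastropietro, and M. Porta, Phys. Rev. B **94**, 205139 (2016).

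[11] Y. Hatsugai, J. Phys. Soc. Jpn. **75**, 123601 (2006).

[12] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[13] W. de Siqueira Pedra and M. Salmhofer, Commun. Math. Phys. **282**, 797 (2008).

[14] M. Salmhofer and C. Wieczerkowski, J. Stat. Phys. **99**, 557 (2000).

[15] C. Benassi, B. Lees, and D. Ueltschi, J. Stat. Phys. **164**, 1157 (2016), arXiv:1510.03215, Corollary 2; extending G. Gallavotti, Stud. Appl. Math. **50**, 89 (1971).

[16] P. Pfeuty, Ann. Phys. (N.Y.) **57**, 79 (1970).

[17] C. Rayudu and J. Takahashi, arXiv:2607.10765; S. Bravyi, D. Gosset, Y. Liu, and B. Wong, arXiv:2607.14401.

[18] J. Borcea and P. Brändén, Invent. Math. **177**, 541 (2009).

[19] Y.-B. Choe, J. G. Oxley, A. D. Sokal, and D. G. Wagner, Adv. Appl. Math. **32**, 88 (2004).
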